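\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\ket}[1]{|#1\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Quantum Query Lower Bound for Subgraph Isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a graph $H$ with $n$ vertices and at least one edge, let $f_H$ be the function that decides whether an $n$-vertex graph contains a copy of $H$. The main theorem of Kulkarni and Podder \cite{kp} bounds its quantum query complexity in terms of the independence number $\alpha_H$:
\[Q(f_H)=\Omega\left(\sqrt{\alpha_H\cdot n}\right).\]
We prove this by elementary counting, in less than a page. The only tool is the most basic form of Ambainis's adversary bound, whose short proof we include. Earlier arguments use either Paturi's theorem and the quantum composition theorem, or Huang's sensitivity theorem and a degree bound for monotone graph properties.

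Our proof also avoids a step of the original argument that fails for some $H$. With one more construction, it recovers the known bound $Q(f_H)=\Omega(n)$.
\end{abstract}

{\bf keywords:} Quantum Query Complexity, Subgraph Isomorphism, Adversary Method.

\section{Introduction}

\subsection{Quantum Query Complexity}
A quantum algorithm reads an input $x\in\{0,1\}^N$ through the unitary
\[O_x:\ket{i,b,w}\mapsto\ket{i,b\oplus x_i,w},\]
where $i$ is an index, $b$ is a bit and $w$ is the workspace. It starts in a fixed state, alternates such \emph{queries} with unitaries that do not depend on $x$, and finally measures an output bit. For $f:\{0,1\}^N\to\{0,1\}$, we write $Q(f)$ for the fewest queries with which one can output $f(x)$ with probability at least $2/3$ on every $x$.

\subsection{Subgraph Isomorphism Problem}
Throughout, $H$ is a graph with $n$ vertices and at least one edge. Isolated vertices are allowed. The input is a graph $G$ on $[n]=\{1,\dots,n\}$, encoded by one bit for each pair of vertices. A \emph{copy} of $H$ in $G$ is a bijection $V(H)\to[n]$ that sends edges to edges. We write $H\le G$ if a copy exists, and we set $f_H(G)=1$ exactly in that case. The largest size of an independent set of $H$ is denoted by $\alpha_H$. All constants hidden by $\Omega(\cdot)$ are absolute.

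\subsection{Related Work}
The function $f_H$ is a non-trivial monotone graph property. Rivest and Vuillemin \cite{rv} showed that every such property needs $\Omega(n^2)$ deterministic queries. For randomized algorithms, Gr\"oger \cite{groger} proved an $\Omega(n^{3/2})$ bound for $f_H$, and Sun and Wang \cite{sw} recently reached the same bound for all such properties. The first quantum bound was the $\Omega(\sqrt n)$ of Buhrman, Cleve, de~Wolf and Zalka \cite{bcwz}. Santha and Yao raised it to $\Omega(n^{2/3})$ in unpublished work (see \cite{kp}).

We know of two earlier routes to the bound $Q(f_H)=\Omega(\sqrt{\alpha_H\cdot n})$.

The first is that of Kulkarni and Podder \cite{kp}. For small $\alpha_H$ they embed a threshold function and apply Paturi's theorem on approximate degree \cite{paturi}. For large $\alpha_H$ they reduce to detecting a star, which they handle with a packing lemma and the composition theorem for quantum query complexity \cite{lmrss}. The reduction to a star does not hold for every $H$; see Remark~\ref{rem:star}.

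The second is due to Aaronson, Ben-David, Kothari, Rao and Tal \cite{abkrt}, who proved the stronger bound $\Omega(n)$ for every non-trivial monotone graph property. They combine three results. Such a property has polynomial degree $\Omega(n^2)$ \cite{rv,dk}. Degree is at most the square of spectral sensitivity, by Huang's proof of the sensitivity conjecture \cite{huang}. Finally, spectral sensitivity is $O(Q)$ by the adversary method. Of these three we need only a special case of the last.

\subsection{Our Results}
Our contribution is a short and self-contained proof of the following theorem.

\begin{theorem}[Kulkarni and Podder \cite{kp}]
\label{thm:alpha}
For every $n$-vertex graph $H$ with at least one edge,
\[Q(f_H)=\Omega\left(\sqrt{\alpha_H\cdot n}\right).\]
\end{theorem}

The proof looks at how the vertices outside a maximum independent set $I$ attach to it. If there are many such vertices, or if one of them has many non-neighbors in $I$, hard inputs are immediate. Otherwise every vertex outside $I$ has degree above $n/2$. An independent set of size at least $n/2$ in the input can then receive only vertices of $I$. This observation constrains the copies of $H$ enough to let us write down hard inputs directly, with no intermediate problem.

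Several ingredients come from earlier work. The threshold embedding in Case~1 and the restriction to $\alpha_H+1$ vertices are from \cite{kp}, and the inputs in Cases~2 and~3 are modeled on those used there for stars. The counting in Case~2 is the argument by which K\'aszonyi and Tuza \cite{kt} bound saturation numbers. What we add is the case split and the observation above, which make these inputs work for $H$ itself.

The same tool also gives the $\Omega(n)$ bound for $f_H$.

\begin{theorem}[special case of \cite{abkrt}]
\label{thm:linear}
For every $n$-vertex graph $H$ with at least one edge,
\[Q(f_H)=\Omega(n).\]
\end{theorem}

\subsection*{Organization}
We state and prove the adversary bound in Section~\ref{sec:prelims}, and deduce Theorem~\ref{thm:alpha} in Section~\ref{sec:main}. Section~\ref{sec:linear} is a supplement that proves Theorem~\ref{thm:linear}. Section~\ref{sec:open} closes with two questions.

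\section{Preliminaries}
\label{sec:prelims}

Call two bit strings \emph{close} if they differ in exactly one position. The following lemma and its proof are due to Ambainis.

\begin{lemma}[Adversary Bound \cite{amb}]
\label{lem:adv}
Let $g:\{0,1\}^N\to\{0,1\}$, let $X\subseteq g^{-1}(0)$ and $Y\subseteq g^{-1}(1)$ be non-empty, and let $p,q>0$. Suppose that every member of $X$ is close to at least $p$ members of $Y$, and every member of $Y$ is close to at least $q$ members of $X$. Then
\[Q(g)=\Omega(\sqrt{pq}).\]
\end{lemma}

\begin{proof}
Let $P$ be the set of close pairs in $X\times Y$, so that $|P|\ge p|X|$ and $|P|\ge q|Y|$. Run an algorithm for $g$, write $\psi_x$ for its current state on input $x$, and consider
\[S=\sum_{(x,y)\in P}|\langle\psi_x|\psi_y\rangle|.\]
At the start $S=|P|$. At the end $S\le\frac{2\sqrt2}{3}|P|$, because $\psi_x$ yields the output $1$ with probability at most $1/3$ and $\psi_y$ does so with probability at least $2/3$. Only queries change $S$.

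Just before a query, let $a_{x,i}$ be the norm of the component of $\psi_x$ with index $i$, so that $\sum_i a_{x,i}^2=1$. If $x$ and $y$ differ only at $i$, then $O_x$ and $O_y$ agree on all other components. Hence the query changes $\langle\psi_x|\psi_y\rangle$ by at most
\[2a_{x,i}a_{y,i}\le\frac{p\,a_{x,i}^2+q\,a_{y,i}^2}{\sqrt{pq}}.\]
A pair in $P$ is determined by $i$ and either of its members. So the query changes $S$ by at most $(p|X|+q|Y|)/\sqrt{pq}\le2|P|/\sqrt{pq}$, and $\Omega(\sqrt{pq})$ queries are needed.
\end{proof}

\section{Subgraph Isomorphism via Independent Sets}
\label{sec:main}

Write $\alpha=\alpha_H$ and fix an independent set $I$ of $H$ of size $\alpha$. Since $H$ has an edge, some vertex lies outside $I$. Among such vertices let $v$ have the most non-neighbors in $I$, and let $k$ be the number of those non-neighbors.

We call the non-edges of an input graph its \emph{missing pairs}. For $Z\subseteq[n]$, let $G_Z$ be the graph whose missing pairs are exactly the pairs inside $Z$. A bijection is a copy of $H$ in $G_Z$ precisely when the vertices sent to $Z$ are independent, so
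\begin{equation}
\label{eq:hole}
H\le G_Z\iff|Z|\le\alpha.
\end{equation}
Fix a set $U\subseteq[n]$ of size $\alpha+1$.

\begin{lemma}
\label{lem:place}
If all missing pairs of $G$ lie inside $U$, and some $u\in U$ belongs to at most $k$ of them, then $H\le G$.
\end{lemma}

\begin{proof}
Send $v$ to $u$, and send $I$ onto $U\setminus\{u\}$ so that every non-neighbor of $u$ receives a non-neighbor of $v$. Extend this to a bijection in any way. No edge of $H$ lands on a missing pair.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:alpha}.}
In each of three cases we apply Lemma~\ref{lem:adv} with $pq\ge\alpha n/16$.

\medskip
\noindent{\sf Case 1:} $\alpha\le3n/4$.

View $Z$ as an $n$-bit string and let $g(Z)=f_H(G_Z)$. A query to $G_Z$ can be answered by reading two bits of $Z$ and then uncomputing them, so $Q(g)\le4Q(f_H)$. By \eqref{eq:hole} we may take for $X$ the sets of size $\alpha+1$ and for $Y$ the sets of size $\alpha$. This gives $p=\alpha+1$ and $q=n-\alpha\ge n/4$.

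\medskip
\noindent{\sf Case 2:} $k\ge n/4$.

By \eqref{eq:hole}, $G_U$ has no copy of $H$. Add edges to it until we reach a maximal graph $G$ with no copy of $H$. By Lemma~\ref{lem:place}, each vertex of $U$ still belongs to more than $k$ missing pairs, so $G$ has at least $\alpha n/8$ missing pairs. Take $X=\{G\}$, and let $Y$ consist of the graphs obtained by adding one edge to $G$. This gives $p=\alpha n/8$ and $q=1$.

\medskip
\noindent{\sf Case 3:} $\alpha>3n/4$ and $k<n/4$.

Split $U$ into a set $B$ of size $\lceil n/2\rceil$ and a set $A$, which then has size above $n/4$. Let $X$ consist of all graphs obtained from $G_B$ by deleting, for each $a\in A$, exactly $k+1$ of the edges from $a$ to $B$. Let $Y$ consist of all graphs obtained from a member of $X$ by restoring one of these edges. By Lemma~\ref{lem:place}, every member of $Y$ contains $H$.

Suppose that a member of $X$ contains a copy of $H$. Vertices of $H$ outside $I$ have degree at least $\alpha-k>n/2$, while vertices of $B$ have degree at most $n/2$. Thus $B$ receives only vertices of $I$. Since $|A\cup B|>|I|$, some vertex outside $I$ is sent to $A$. That vertex has at least $k+1$ non-neighbors in $I$, contrary to the choice of $k$. So no member of $X$ contains $H$.

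In a member of $X$ we can restore any of $|A|(k+1)$ edges. In a member of $Y$, one vertex of $A$ has $|B|-k$ edges to $B$, and deleting any of them leads back to $X$. This gives $p=|A|(k+1)>n/4$ and $q=|B|-k>n/4$.
\hfill$\Box$

\begin{remark}
\label{rem:star}
The argument of \cite[Section~3]{kp} makes all pairs not inside $U$ edges, and asserts that $f_H$ then just tests whether $G[U]$ contains a star of a certain size. This fails for $H=K_{2,n-2}$ with $n\ge5$, where $|U|=n-1$. If $G[U]=K_{2,n-3}$, then $H\le G$. If $G[U]$ is $K_{1,n-3}$ together with an isolated vertex, then $G$ has a vertex of degree $1$, so $H\not\le G$. Yet $G[U]$ has maximum degree $n-3$ both times. Lemma~\ref{lem:place} is the direction of the assertion that always holds.
\end{remark}

\section{A Linear Bound for Subgraph Isomorphism}
\label{sec:linear}

When $\alpha$ is small, the threshold in \eqref{eq:hole} is far from balanced. We find a balanced one by measuring the neighborhoods of independent sets. For $J\subseteq V(H)$, let $N(J)$ be the set of vertices with a neighbor in $J$.

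\subsection*{Proof of Theorem~\ref{thm:linear}.}
By Theorem~\ref{thm:alpha} we may assume that $\alpha\le n/4$. Lemma~\ref{lem:adv} with $Y=\{H\}$ and $X=\{H-e: e\in E(H)\}$ gives $Q(f_H)=\Omega(\sqrt{|E(H)|})$, so we may also assume that $|E(H)|<n^2/16$.

Let $J$ be a largest independent set with $|N(J)|<n/4$; it may be empty. More than $n/2$ vertices lie outside $J\cup N(J)$, so one of them, say $w$, has degree below $n/4$. Then $J\cup\{w\}$ is independent, has size $t=|J|+1\le\alpha\le n/4$, and has fewer than $n/2$ neighbors. Let $s$ be the least value of $|N(J')|$ over independent sets $J'$ of size $t$. We have just seen that $s<n/2$, and the choice of $J$ gives $s\ge n/4$.

Fix $B\subseteq[n]$ of size $t$. For $Z\subseteq[n]\setminus B$, let $F_Z$ consist of a clique on $[n]\setminus B$ and all edges between $B$ and $Z$. A bijection is a copy of $H$ in $F_Z$ precisely when the vertices sent to $B$ are independent and all their neighbors are sent into $Z$. Hence
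\[H\le F_Z\iff|Z|\ge s.\]
Each bit of $F_Z$ is a constant or a bit of $Z$, so $g(Z)=f_H(F_Z)$ satisfies $Q(g)=O(Q(f_H))$. Apply Lemma~\ref{lem:adv} to $g$, with the sets of size $s-1$ as $X$ and those of size $s$ as $Y$. This gives $p=n-t-s+1>n/4$ and $q=s\ge n/4$.
\hfill$\Box$

\begin{remark}
Kulkarni and Podder also state their bounds for approximate degree. The inputs above give this as well, at the cost of one citation. The spectral sensitivity $\lambda(g)$ is the largest eigenvalue of the graph that joins close inputs with different values of $g$. In the setting of Lemma~\ref{lem:adv} we have $\lambda(g)\ge|P|/\sqrt{|X||Y|}\ge\sqrt{pq}$. Every total Boolean function satisfies $\lambda(g)=O(\widetilde{\deg}(g))$ \cite[Section~4]{abkrt}, and substituting $G_Z$ or $F_Z$ into a polynomial at most doubles its degree. So both theorems hold with $\widetilde{\deg}$ in place of $Q$.
\end{remark}

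\section{Conclusion \& Open Ends}
\label{sec:open}

Both $\Omega(\sqrt{\alpha_H\cdot n})$ and $\Omega(n)$ follow for $Q(f_H)$ from counting close pairs of inputs. Case~3 relies on the property being defined by a single graph, so our argument does not replace that of \cite{abkrt} in general.

\begin{question}
Can the $\Omega(n)$ bound for all non-trivial monotone graph properties be proved by a similar direct construction, without Huang's theorem?
\end{question}

Case~1 reduces from a function of only $n$ bits, so it cannot give a super-linear classical bound. Our proof therefore leaves the following question from \cite{kp} unanswered.

\begin{question}
Does every bounded-error randomized algorithm for $f_H$ need $\Omega(\alpha_H\cdot n)$ queries?
\end{question}

\end{document}
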